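\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\eset{\varnothing}
\newcommand\setm{\setminus}
\newcommand\inv{^{-1}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\fC{\mathfrak C}
\newcommand\fG{\mathfrak G}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\Phih{(\Phi,h)}
\newcommand\Ex{\mathbb E}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}

\begin{document}

\begin{center}
\large
\textsc{Counting Lattice Points in Orthotopes\\ and Colorations of Gain Graphs\\ Down to the Greedy Bound}
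\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip20pt

{\small
{\sc Abstract.}
The integer points of an orthotope that avoid an arrangement of hyperplanes $x_j=x_i+a$ are the proper list colorations of an integral gain graph. Suppose no coordinate occurs in more than $\Delta$ hyperplanes. We show that these points can be sampled and approximately counted in polynomial time when every side of the orthotope has at least $(1+\epsilon)\Delta$ lattice points and the shifts $a$ are at most a small multiple of $\Delta$. The constant $1$ is best possible unless $\mathrm{NP}=\mathrm{RP}$.

Similar results hold for integral matrices that avoid row-affinographic subspaces, and for gains from a fixed finite subset of any amenable group. For a finite gain group $\fG$ it suffices that each list exceed the degree of its vertex by $2|\fG|+1$.

The proof starts from Mizgerd's three-color inequality. We apply it to exchanges between orbits of colors, create many orbits by cutting the color set at random, and show that the cuts cost only a constant factor in the spectral gap.
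}

\tableofcontents

\section{Introduction}\label{intro}

Let $P:=[0,m_1]\times\cdots\times[0,m_n]$ be an \emph{integral orthotope}. Let $\cA$ be a finite set of \emph{affinographic hyperplanes}, whose equations are $x_j=x_i+a$ with $i\ne j$ and $a\in\bbZ$. Forge and Zaslavsky \cite{FZ} expressed the number of integer points in $P\setm\bigcup\cA$ as an evaluation of a Tutte invariant. Their formula can have exponentially many terms. That is to be expected, since the number of proper $k$-colorations of a graph is a special case. We ask when the number can be approximated efficiently.

Suppose $x_i$ occurs in $d_i$ of the equations. If $m_i+1>d_i$ for all $i$, one finds a point by choosing its coordinates greedily. Our theorem says that counting needs very little more room than that. The \emph{coordinate walk} picks an index $i$ and a value in $\{0,\ldots,m_i\}$, both uniformly, and gives $x_i$ that value unless the new point lies in $\bigcup\cA$. An \emph{approximation scheme} (FPRAS) is a randomized algorithm that finds a number within relative error $\zeta$, with probability at least $3/4$, in time polynomial in $1/\zeta$ and the length of the input.

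\begin{thm}\label{T:orthotope}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Suppose
$$
d_i\le\Delta \quad\text{and}\quad m_i+1\ge d_i+\epsilon\Delta \quad\text{for all } i,
$$
and all shifts in $\cA$ satisfy $|a|\le W$ for an integer $W$ with $1\le W\le\delta\Delta$. Then the coordinate walk on the integer points of $P\setm\bigcup\cA$ has spectral gap at least $\delta/n$. For fixed $\epsilon$, the number of these points has an approximation scheme, even when the $m_i$ are written in binary.
\end{thm}

The graph formed by the constrained pairs of coordinates is arbitrary, and $\Delta$ may grow with $n$. So the theorem covers Shi, Catalan, and Linial constraints on the edges of any graph, as well as the constraints $|x_i-x_j|\notin T_{ij}$ of channel assignment.

The threshold is sharp. For each $k\ge3$, deciding $k$-colorability is NP-complete for graphs of maximum degree $k+\lceil\sqrt k\,\rceil-1$ \cite{EHK}. Hence sides of length $(1-\epsilon)\Delta$ admit no approximation scheme unless $\mathrm{NP}=\mathrm{RP}$, even if every shift is zero.

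Theorem \ref{T:orthotope} is one case of Theorem \ref{T:main}, which concerns list colorations of \emph{gain graphs}. These are graphs whose oriented edges carry elements of a group. The hyperplane $x_j=x_i+a$ is an edge with gain $a\in\bbZ$. When the group is finite we get more: an additive bound, valid for all degrees.

\begin{thm}\label{T:finite}
Let $\fG$ be a finite group. There is an approximation scheme for the number of proper list colorations of a $\fG$-gain graph in which each vertex $v$ has an explicitly given list of at least $\deg(v)+2|\fG|+1$ colors.
\end{thm}

For instance, the proper colorations of a signed graph in the colors $\pm1,\ldots,\pm k$ can be counted approximately whenever $2k\ge\Delta+5$.

For ordinary graphs the question has a long history. Jerrum \cite{Jerrum} handled $2\Delta+1$ colors, and coupling arguments like his give the constant $2$ for all gains. Vigoda \cite{Vigoda} reached $\frac{11}{6}\Delta$, and Li and Oveis Gharan \cite{LO} reached $1.7408\Delta$. Very recently Mizgerd \cite{Miz} proved Jerrum's conjecture that $\Delta+2$ colors suffice. He reports a concurrent solution by Shi and Shao, a concurrent bound $(1+o(1))\Delta$ by Boban, Chen, Feng, Guo, Liu, Liu, Yang, and Zhang, and an earlier bound $1.368\Delta$ by Yang. We claim no priority for the case of trivial gains. With gains, we know of no earlier theorem that reaches the constant $1$ on arbitrary underlying graphs.

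We depend on Mizgerd's work in an essential way. His three-color inequality (Theorem \ref{T:miz}) is the one substantial result we quote, and Section \ref{exchange} adapts his summation over triples of colors. That summation rests on the symmetry that interchanges two colors. Gains destroy this symmetry, as a small example shows.

\begin{exam}\label{X:spiral}
Let $\cA$ consist of $x_2=x_1$, $x_3=x_2$, and $x_1=x_3+1$, and let $P=[0,m]^3$. Write $(i,c)$ for the choice $x_i=c$, and join incompatible choices. The result is a single spiral,
$$
(1,0),\ (2,0),\ (3,0),\ (1,1),\ (2,1),\ (3,1),\ (1,2),\ \ldots,\ (3,m).
$$
An ordinary triangle would have given $m+1$ interchangeable components. Here there is only one. However, if we remove the values $c$ in one residue class modulo $K$, the spiral falls into short arcs, and these can be matched with one another by translations.
\end{exam}

The example suggests the plan. We freeze the coordinates whose values lie in a sparse random set and treat the others by exchanging arcs. The main difficulty is to release the frozen coordinates. We do so by bounding the unknown relaxation time by a constant plus half of itself.

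We have not removed all restrictions on the gains. Whether Theorem \ref{T:orthotope} holds for arbitrary shifts is left open, although shifts of any size are allowed if they take boundedly many values (Corollary \ref{C:groups}). Our constants also depend very badly on $\epsilon$.

Section \ref{defs} has the definitions and the general theorem. Its proof occupies Sections \ref{exchange}--\ref{cut}. In Section \ref{count} we return to lattice points and matrices.

\section{Weighted gain graphs}\label{defs}

\subsection{Gain graphs and lists}

We follow \cite{BG,FZ}. A \emph{gain graph} $\Phi$ is a finite graph on a set $V$ of $n$ vertices in which each oriented edge $e$ has a gain $\phi(e)$ in a group $\fG$, with $\phi(e\inv)=\phi(e)\inv$. All our edges are links. Multiple edges are allowed, and the degree $d_v$ counts them all.

The \emph{color set} $\fC$ carries a fixed-point-free right action of $\fG$. We may therefore write $\fC=I\times\fG$, with $(i,a)g=(i,ag)$. The sets $\{i\}\times\fG$ are the \emph{orbits}. The \emph{weight} of a vertex $v$ is a finite list $h_v\subseteq\fC$. A \emph{coloration} $x$ chooses $x_v\in h_v$ for each $v$. It is \emph{proper} if $x_w\ne x_v\phi(e)$ for every edge $e$ from $v$ to $w$.

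Put $\ell_v:=|h_v|$, and call $s_v:=\ell_v-d_v$ the \emph{slack} of $v$. From now on $0<\epsilon\le1$, which loses no generality. We call $\Phih$ \emph{$(\Delta,\epsilon)$-ample} if $d_v\le\Delta$ and $s_v\ge\epsilon\Delta$ for all $v$. In that case
\begin{equation}\label{E:slack}
s_v\ge\epsilon\ell_v/2 .
\end{equation}

\subsection{The conflict graph}

A \emph{point} is a pair $(v,c)$ with $c\in h_v$. The points with first entry $v$ form the \emph{fiber} of $v$. The \emph{conflict graph} $X$ has the points as its vertices. Two points $(v,c)$ and $(w,c')$ \emph{conflict}, written $(v,c)\sim(w,c')$, if $c'=c\phi(e)$ for some edge $e$ from $v$ to $w$. Thus $(v,c)$ conflicts with at most $d_v$ points. We regard a proper coloration as a stable set of $X$ that has one point in each fiber.

The \emph{multiplicity} is the greatest number of points in one fiber that conflict with a single point. The \emph{thickness} of $X$, or of a subgraph of $X$, is the greatest number of points that a component has in one fiber. The multiplicity is at most the thickness. Ordinary list coloring has thickness $1$, while Example \ref{X:spiral} has multiplicity $1$ and thickness $m+1$.

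To \emph{pin} a set of vertices is to color them properly, delete them, and remove the conflicting colors from the remaining lists. Pinning decreases no slack, and it increases neither the degrees nor the multiplicity nor the thickness.

\subsection{Random colorations}

Let $\Omega$ be the set of proper colorations, with the uniform probability. Norms and inner products are those of $L^2(\Omega)$. A point $p=(v,c)$ is \emph{available} for $x\in\Omega$ if it conflicts with no point of $x$. Each fiber has at least $s_v$ available points, one of which is $(v,x_v)$. Let $F_p(x)$ be $1$ if $p$ is available and $0$ if not. When it is available, let $x^p$ be the result of recoloring $v$ with $c$. Put $r_p:=1/\ell_v$ and
$$
\cE(f):=\frac12\,\Ex\sum_p r_pF_p(x)\big(f(x^p)-f(x)\big)^2 .
$$
The coordinate walk has Dirichlet form $\cE/n$. So the inequality $\Var f\le C\,\cE(f)$, for all $f$, says that its spectral gap is at least $1/(Cn)$.

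\begin{lem}\label{L:connected}
If every slack exceeds the multiplicity, then any two proper colorations are connected by single-vertex recolorings.
\end{lem}

\begin{proof}
We change $x$ into $y$ one vertex at a time. When we reach $v$, a vertex $w$ whose present color conflicts with $(v,y_v)$ has not been treated yet, since $y$ is proper. It has an available point that does not conflict with $(v,y_v)$. Recolor all such $w$ in turn, and then give $v$ the color $y_v$.
\end{proof}

\begin{lem}\label{L:avoid}
Let $\Phih$ be $(\Delta,\epsilon)$-ample with $\epsilon\Delta\ge4$. Let $Y$ be a set of at most $\Delta$ points, with at most $\epsilon\Delta/2$ in any fiber. Then $\Pr(x\cap Y=\eset)\ge e^{-4/\epsilon}$.
\end{lem}

\begin{proof}
Remove the points of $Y$ from the lists one at a time. The slacks stay at least $\epsilon\Delta/2$. Hence each point has probability at most $2/(\epsilon\Delta)\le1/2$, given that the earlier ones are avoided. Finally, $(1-2/(\epsilon\Delta))^\Delta\ge e^{-4/\epsilon}$.
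\end{proof}

Here is the general theorem.

\begin{thm}\label{T:main}
For every $\epsilon$ there are $\delta>0$ and $C<\infty$ with the following property. Let $\Phih$ be $(\Delta,\epsilon)$-ample, with $\delta\Delta\ge1$ and multiplicity at most $\delta\Delta$. Suppose there is a random set $R$ of points such that
\begin{enumerate}
\item[(a)] each point belongs to $R$ with probability at most $\delta$, and
\item[(b)] $X\setm R$ always has thickness at most $\delta\Delta$.
\end{enumerate}
Then $\Var f\le C\,\cE(f)$ for every $f:\Omega\to\bbR$.
\end{thm}

\section{Exchanging orbits}\label{exchange}

\subsection{Cubes}\label{cubes}

We use the following construction from \cite{Miz} three times. Give each vertex a positive \emph{mass} $\mu_v$, put $\mu(T):=\sum_{v\in T}\mu_v$, and fix a linear ordering of the subsets of the vertex set.

Suppose a set of colorations is partitioned into \emph{cubes}. Each cube comes with a family of disjoint vertex sets, its \emph{trees}. Each tree can be \emph{flipped} between two states, and the members of the cube are all combinations of states. On a cube, a function $f$ has the orthonormal expansion $\sum_S\hat f(S)\chi_S$. Here $S$ runs over sets of trees, and $\chi_S=\pm1$ changes sign exactly when a tree in $S$ is flipped. For $S\ne\eset$ let $T_S$ be the tree in $S$ of least mass, with ties broken by the ordering. Define a positive semidefinite operator by
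$$
L\chi_\eset:=0,\qquad L\chi_S:=\chi_S/\mu(T_S).
$$
If $b$ assigns a number to each tree of each cube, write
$$
[b]:=\Ex\sum_{S\ne\eset}\frac{b(T_S)}{\mu(T_S)^2}\,\hat f(S)^2 ,
$$
where the sum is taken in the cube of a uniformly random coloration. This is linear and monotone in $b$, and
\begin{equation}\label{E:bracket}
\|Lf\|^2=[1],\qquad \langle f,Lf\rangle=[\mu].
\end{equation}
When there are several partitions into cubes, we tell them apart by a subscript.

\subsection{Three colors}

Let $H$ be a finite, loopless, $3$-colorable graph, possibly with multiple edges, in which some vertices are \emph{marked}. Take a proper $3$-coloration and a pair $\alpha$ of colors. An \emph{$\alpha$-tree} is a component of the subgraph induced by these two colors that has no marked vertex and no circle. (Two parallel edges form a circle.) Flipping it interchanges its two colors. This partitions the proper $3$-colorations into cubes and defines $L_\alpha$ and $[\,\cdot\,]_\alpha$. Let $\partial(T)$ be the number of edges with exactly one endpoint in $T$.

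\begin{thm}[{Mizgerd \cite[Observation 2.3 and Proposition 2.4]{Miz}}]\label{T:miz}
For all marks, all positive masses, and all real functions $f$ on the proper $3$-colorations of $H$,
$$
\Big\|\sum_\alpha L_\alpha f\Big\|^2\ge\frac12\sum_\alpha\big[\,|T|+2-\partial(T)\,\big]_\alpha .
$$
\end{thm}

In \cite{Miz} ties in mass are broken so as to maximize the right side. The inequality therefore holds with our rule too.

We need a version with lists. Discard the marks, and give each vertex of $H$ a list contained in $\{1,2,3\}$, so that a proper list coloration exists. An $\alpha$-tree is now a two-colored component without circles, all of whose lists contain $\alpha$. Let $a(T)$ be the number of its vertices whose lists contain the third color. Let $e(T)$ be the number of edges from $T$ to vertices of the third color.

\begin{lem}\label{L:three}
For every real function $f$ on the proper list colorations of $H$,
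$$
\sum_{\alpha\ne\beta}\langle L_\alpha f,L_\beta f\rangle\ge\frac12\sum_\alpha[a-e]_\alpha ,
$$
the first sum being over ordered pairs.
\end{lem}

\begin{proof}
Add a triangle of marked vertices $t_1,t_2,t_3$, and join $v$ to $t_i$ whenever $i$ is missing from the list of $v$. The proper $3$-colorations of the new graph fall into six classes, according to the colors on the triangle. Renaming colors identifies each class with the proper list colorations of $H$. Transfer $f$ to all six classes.

A two-colored component of $H$ is attached to the triangle, within its two colors, exactly when one of its lists lacks one of those colors. So the two meanings of ``$\alpha$-tree'' agree. For such a tree, $\partial(T)=e(T)+|T|-a(T)$. Apply Theorem \ref{T:miz} and subtract $\sum_\alpha\|L_\alpha f\|^2=\sum_\alpha[1]_\alpha$.
\end{proof}

\subsection{Frames}\label{frames}

Let $\Phih$ have thickness at most $K$, and assume that
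$$
\mu_v:=s_v-2K>0\quad\text{for all }v .
$$
In each point $(v,(i,a))$, replace $i$ by the name of the component of $X$ that contains the point. Since $i$ is constant on components, the conflict graph does not change. Thus we may assume that every list has at most $K$ colors in each orbit.

Let $k$ be $2$ or $3$. A \emph{$k$-frame} is a family $\{Wg:g\in\fG\}$, where $W$ is a set of $k$ colors from $k$ different orbits. The members of the frame are its \emph{windows}. They partition those $k$ orbits. A $3$-frame \emph{contains} the three $2$-frames obtained by omitting an orbit.

Take a frame $\alpha$ and $x\in\Omega$. Call $v$ \emph{active} if $x_v$ lies in a window, and denote that window by $W_v$. Let $H_\alpha(x)$ be the graph on the active vertices whose edges are the edges $e$ of $\Phi$, from $v$ to $w$, for which $W_w=W_v\phi(e)$.

Suppose we recolor the active vertices within their windows. An edge of $H_\alpha(x)$ becomes improper exactly when its endpoints receive colors in the same orbit. No other edge can become improper, because distinct windows are disjoint and inactive vertices have colors in other orbits. Hence:
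\begin{equation}\label{E:ordinary}
\parbox{0.82\textwidth}{The proper recolorings within the windows are the ordinary proper list colorations of $H_\alpha(x)$. The $k$ orbits serve as colors, and the list of $v$ is given by $W_v\cap h_v$.}
\end{equation}

For a $2$-frame $\alpha$, an \emph{$\alpha$-tree} is a component of $H_\alpha(x)$ that has no circle and satisfies $W_v\subseteq h_v$ at every vertex. Flipping it moves each of its vertices to the other color in its window. This partitions $\Omega$ into cubes and defines $L_\alpha$ and $[\,\cdot\,]_\alpha$. Only finitely many $L_\alpha$ are nonzero. Put $L:=\sum_\alpha L_\alpha$.

\begin{thm}\label{T:exchange}
For every $f:\Omega\to\bbR$ we have $\Var f\le2\langle f,Lf\rangle$.
\end{thm}

\begin{proof}
Expand $\|Lf\|^2=\sum_{\alpha,\beta}\langle L_\alpha f,L_\beta f\rangle$ and sort the terms by the number of orbits that $\alpha$ and $\beta$ share.

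The terms in which both frames lie on one given pair of orbits add up to a squared norm, which is nonnegative.

If the frames share no orbit, flips for one affect neither the trees nor the states of the other. Then $L_\alpha$ and $L_\beta$ commute. Both are positive semidefinite, so the term is nonnegative.

If the frames share exactly one orbit, they are contained in a unique $3$-frame $\Gamma$. Condition on the $\Gamma$-active vertices, their windows, and the colors of all other vertices. By \eqref{E:ordinary} we are in the situation of Lemma \ref{L:three}, and the trees and operators there are those of the three $2$-frames in $\Gamma$. Write $a_\Gamma$ and $e_\Gamma$ for the functions in that lemma. Averaging over the conditioning and summing over $\Gamma$ gives
\begin{equation}\label{E:sum}
\|Lf\|^2\ge\frac12\sum_\alpha\Big[\sum_{\Gamma\supset\alpha}(a_\Gamma-e_\Gamma)\Big]_\alpha .
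\end{equation}

We evaluate the inner sum on an $\alpha$-tree $T$; this will also show that it has finitely many nonzero terms. Fix $v\in T$. The $3$-frames containing $\alpha$ correspond one-to-one to the colors $c$ outside the two orbits of $\alpha$, the window of $v$ becoming $W_v\cup\{c\}$. The vertex $v$ is counted by $a_\Gamma(T)$ when $c\in h_v$. That happens at least $\ell_v-2K$ and at most $\ell_v$ times. An edge $e$ from $v$ to $w$ is counted by $e_\Gamma(T)$ only when $c=x_w\phi(e)\inv$, so at most once. Therefore
$$
\sum_{\Gamma\supset\alpha}\big(a_\Gamma(T)-e_\Gamma(T)\big)\ge\sum_{v\in T}(\ell_v-2K-d_v)=\mu(T).
$$
By \eqref{E:bracket} and \eqref{E:sum}, $\|Lf\|^2\ge\frac12\langle f,Lf\rangle$. So every nonzero eigenvalue of $L$ is at least $1/2$.

If $Lf=0$, then $f$ is constant on all cubes. Recoloring one vertex with an available color from another orbit is the flip of a one-vertex tree. A recoloring within an orbit is a succession of two such flips, since $s_v>K$. By Lemma \ref{L:connected}, $f$ is constant.
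\end{proof}

The next consequence is the property called spectral independence in \cite{ALO}.

\begin{cor}\label{C:linear}
Let $\Phih$ be $(\Delta,\epsilon)$-ample with thickness $K\le\epsilon\Delta/4$. If each $f_v$ is a function of $x_v$ alone, then
$$
\Var\Big(\sum_vf_v\Big)\le\eta\sum_v\Var f_v,\qquad\text{where }\eta:=\frac{4e^{4/\epsilon}}{\epsilon}.
$$
\end{cor}

\begin{proof}
Let $f=\sum f_v$. Then $\hat f(S)=0$ when $|S|>1$. For an $\alpha$-tree $T$, let $x'_v$ be the other color in $W_v$. Cauchy's inequality gives
$$
\frac{\hat f(\{T\})^2}{\mu(T)}
=\frac{\big(\sum_{v\in T}(f_v(x_v)-f_v(x'_v))\big)^2}{4\mu(T)}
\le\sum_{v\in T}\frac{(f_v(x_v)-f_v(x'_v))^2}{4\mu_v}.
$$
As $\alpha$ varies, $x'_v$ takes each value in $h_v$ at most once. By Theorem \ref{T:exchange},
$$
\Var f\le\sum_v\frac1{2\mu_v}\,\Ex\sum_{c\in h_v}\big(f_v(x_v)-f_v(c)\big)^2 .
$$
By Lemma \ref{L:avoid}, $(v,c)$ is available with probability at least $e^{-4/\epsilon}$. Hence $\Pr(x_v=c)\ge e^{-4/\epsilon}/\ell_v$, and the last expectation is at most $2e^{4/\epsilon}\ell_v\Var f_v$. Finally, $\mu_v\ge s_v/2\ge\epsilon\ell_v/4$ by \eqref{E:slack}.
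\end{proof}

\section{Thin conflict graphs}\label{thin}

We now pass from trees to single vertices. It is vital for Section \ref{cut} that the constant not depend on $\Delta$.

For $U\subseteq V$ let $P_U$ be conditional expectation given the colors off $U$. Write $P_v:=P_{\{v\}}$, $Q_v:=1-P_v$, and
$$
\cD(f):=\sum_v\|Q_vf\|^2 .
$$
This is the form $\cE$ with $\ell_v$ replaced by the number of available points in the fiber of $v$.

\begin{thm}\label{T:thin}
For every $\epsilon$ there are $\delta_1(\epsilon)>0$ and $C_1(\epsilon)<\infty$ such that $\Var f\le C_1\cD(f)$ whenever $\Phih$ is $(\Delta,\epsilon)$-ample and has thickness $K\le\delta_1\Delta$.
\end{thm}

Throughout this section we assume these hypotheses, with $\delta_1\le\epsilon/4$. They are preserved by pinning.

\subsection{Pinning at random}

The first step is the local-to-global principle of \cite{ALO,CLV}, in a continuous form like that of \cite{CE}.

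\begin{lem}\label{L:random}
If $U$ contains each vertex independently with probability $\theta>0$, then $\Var f\le\theta^{-\eta}\,\Ex_U\|f-P_Uf\|^2$.
\end{lem}

\begin{proof}
Let $\psi(\theta):=\Ex_U\|f-P_Uf\|^2$. For $v\in U$ put $f_v:=P_{U\setm v}f-P_Uf$. Differentiating the product measure and using orthogonality, we get
$$
\theta\psi'(\theta)=\Ex_U\sum_{v\in U}\big(\|f-P_Uf\|^2-\|f-P_{U\setm v}f\|^2\big)=\Ex_U\sum_{v\in U}\|f_v\|^2 .
$$
Once $V\setm U$ is pinned, $f_v$ is a function of $x_v$ with mean zero. By Corollary \ref{C:linear},
$$
\sum_{v\in U}\|f_v\|^2=\Big\langle f-P_Uf,\sum_{v\in U}f_v\Big\rangle
\le\|f-P_Uf\|\Big(\eta\sum_{v\in U}\|f_v\|^2\Big)^{1/2}.
$$
Thus $\theta\psi'\le\eta\psi$, so $\theta^{-\eta}\psi(\theta)$ is nonincreasing. Its value at $1$ is $\Var f$.
\end{proof}

\subsection{Two vertices}

For $u\ne v$ let $k_{uv}$ be the smaller of $K$ and the number of edges joining $u$ and $v$. Put $J_{uv}:=k_{uv}/(\epsilon\Delta)$ and $J_{vv}:=0$. Then
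\begin{equation}\label{E:J}
\sum_uJ_{uv}\le1/\epsilon,\qquad J_{uv}\le\delta_1/\epsilon .
\end{equation}
The first inequality below is a familiar fact about two projections \cite{FNW}. The second is an $L^2$ form of the basic step in Dobrushin's comparison method \cite{Dob}.

\begin{lem}\label{L:two}
For $u\ne v$,
\begin{align}
\langle Q_uf,Q_vf\rangle&\ge-J_{uv}\|Q_uf\|\,\|Q_vf\|,\label{E:angle}\\
\|Q_vP_uf\|&\le\|Q_vf\|+J_{uv}\|Q_uf\|.\label{E:dust}
\end{align}
\end{lem}

\begin{proof}
Two orthogonal projections split the space orthogonally into a subspace on which they commute and some invariant planes. In each plane the ranges of $P_u$ and $P_v$ are lines meeting at an acute angle $\omega$, as are the ranges of $Q_u$ and $Q_v$. The range of $P_v$ there is spanned by a function $g$ with $P_vP_ug=(\cos^2\omega)g$.

Fix the colors off $\{u,v\}$. The set of colors available at $u$ has size at least $\epsilon\Delta$. When $x_v$ changes, that set loses at most $k_{uv}$ members and gains at most $k_{uv}$. So the conditional distribution of $x_u$ changes by at most $J_{uv}$ in total variation. The same holds with $u$ and $v$ interchanged. Hence $P_vP_u$ multiplies the oscillation of $g$ by at most $J_{uv}^2$. That oscillation is nonzero for some choice of the fixed colors, since $\cos^2\omega\ne1$. Therefore $\cos\omega\le J_{uv}$.

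On the planes, \eqref{E:angle} is now immediate. There also $Q_vP_uf=Q_vf-Q_vQ_uf$ with $\|Q_vQ_uf\|\le J_{uv}\|Q_uf\|$. Where the projections commute, $\langle Q_uf,Q_vf\rangle\ge0$ and $\|Q_vP_uf\|\le\|Q_vf\|$. Combining the two parts proves both inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{T:thin}}

Let $A$ be the least constant for which $\Var\le A\,\cD$ holds in $\Phih$ and in all its pinnings. It is finite by Lemma \ref{L:connected}. Take $\theta:=\epsilon/4$ and choose $U$ as in Lemma \ref{L:random}. Define
$$
B:=\Big\{v\in U:\sum_{u\in U}J_{uv}>\tfrac12\Big\},\qquad G:=U\setm B .
$$
By \eqref{E:J} the sum here has mean at most $1/4$ and variance at most $\delta_1/(4\epsilon)$. Chebyshev's inequality gives $\Pr(v\in B)\le4\delta_1/\epsilon$. We estimate the two terms of
$$
\|f-P_Uf\|^2=\|f-P_Gf\|^2+\|P_Gf-P_Uf\|^2 .
$$

For the first term let $M:=\sum_{v\in G}Q_v$. By \eqref{E:angle} and the definition of $G$, we have $\|Mf\|^2\ge\frac12\langle f,Mf\rangle$. By Lemma \ref{L:connected}, the kernel of $M$ is the range of $P_G$. Hence
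\begin{equation}\label{E:good}
\|f-P_Gf\|^2\le2\cD(f).
\end{equation}

For the second term, give a sequence of vertices the weight $\prod J_{ww'}$, the product being over consecutive pairs. For $v\in B$ let $N_{vw}$ be the total weight of sequences from $w$ to $v$ in which every term but the last lies in $G$. Thus $N_{vv}=1$, $N_{vw}=0$ for $w\notin G\cup\{v\}$, and
$$
N_{vu}=\sum_wJ_{uw}N_{vw}\quad(u\in G),\qquad
\sum_wN_{vw}\le1+\frac1\epsilon\sum_{j\ge0}2^{-j}\le\frac3\epsilon .
$$
By \eqref{E:dust} and $Q_uP_u=0$, the quantity $\sum_wN_{vw}\|Q_wf\|$ does not increase when $f$ is replaced by $P_uf$ with $u\in G$. Apply these projections cyclically. Their products converge to $P_G$, the projection onto the intersection of their ranges. It follows that
$$
\|Q_vP_Gf\|\le\sum_wN_{vw}\|Q_wf\| .
$$
Now use the definition of $A$ with $V\setm U$ pinned, and then Cauchy's inequality:
\begin{equation}\label{E:bad}
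\|P_Gf-P_Uf\|^2\le A\sum_{v\in B}\|Q_vP_Gf\|^2
\le\frac{3A}\epsilon\sum_w\|Q_wf\|^2\sum_{v\in B}N_{vw}.
\end{equation}

Consider the sequences with $j$ steps that contribute to $\sum_{v\in B}N_{vw}$. Their total weight is at most $2^{-j}$, since every step goes from $G$ into $U$. Their expected total weight is at most $\epsilon^{-j}\cdot4\delta_1/\epsilon$, by \eqref{E:J} and because they end in $B$. So
$$
\Ex_U\sum_{v\in B}N_{vw}\le\kappa:=\sum_{j\ge0}\min\big(2^{-j},\,4\delta_1\epsilon^{-j-1}\big),
$$
and $\kappa\to0$ as $\delta_1\to0$. Lemma \ref{L:random}, \eqref{E:good}, and \eqref{E:bad} give
$$
\Var f\le\theta^{-\eta}(2+3A\kappa/\epsilon)\,\cD(f).
$$
The same argument applies to every pinning of $\Phih$. Choose $\delta_1$ so that $3\theta^{-\eta}\kappa/\epsilon\le1/2$. Then $A\le2\theta^{-\eta}+A/2$, and we may take $C_1:=4\theta^{-\eta}$.
\qed

\section{Cutting the conflict graph}\label{cut}

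Let $\Phih$ be $(\Delta,\epsilon)$-ample with multiplicity at most $\delta\Delta$, where
$$
1/\Delta\le\delta\le\min\big(\epsilon/8,\ \delta_1(\epsilon/2)\big).
$$
The constants $C_2,C_3,C_4$ below depend only on $\epsilon$.

\subsection{One cut}

A \emph{cut} is a set $R$ of points such that $X\setm R$ has thickness at most $\delta\Delta$ and the fiber of each $v$ either lies in $R$ or has at most $s_v/2$ points in $R$. Fix a cut. The \emph{trace} of $x\in\Omega$ is $\xi:=x\cap R$. A vertex is \emph{free} if $\xi$ has no point in its fiber. Let $\cE_\xi$ be defined like $\cE$, but with the expectation conditioned on $\xi$ and with only those recolorings that preserve the trace.

\begin{lem}\label{L:conditional}
For every trace $\xi$, $\Var(f\mid\xi)\le C_2\,\cE_\xi(f)$. Consequently, $\Ex\Var(f\mid\xi)\le C_2\,\cE(f)$.
\end{lem}

\begin{proof}
Conditioning on $\xi$ amounts to pinning the vertices that are not free and removing $R$ from the other lists. The fiber of a free vertex $v$ is not contained in $R$, so its remaining slack is at least
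\begin{equation}\label{E:free}
s_v/2\ge\epsilon\ell_v/4 .
\end{equation}
The result is $(\Delta,\epsilon/2)$-ample and has thickness at most $\delta\Delta$. By \eqref{E:free} its form $\cD$ is at most $(4/\epsilon)\cE_\xi$. Apply Theorem \ref{T:thin}, and put $C_2:=4C_1(\epsilon/2)/\epsilon$.
\end{proof}

\begin{lem}\label{L:bessel}
For every trace $\xi$, $\sum_pr_p\Cov(f,F_p\mid\xi)^2\le C_3\Var(f\mid\xi)$.
\end{lem}

\begin{proof}
Put $t_p:=\Cov(f,F_p\mid\xi)$ and $Z:=\sum_pr_pt_pF_p$. For each point $b$ we have $\sum_{p\sim b}r_p\le1/\epsilon$. So $z_b:=\sum_{p\sim b}r_p|t_p|$ satisfies
$$
z_b^2\le\frac1\epsilon\sum_{p\sim b}r_pt_p^2 .
$$
A recoloring that replaces the point $b$ by $b'$ changes $Z$ by at most $z_b+z_{b'}$. If $b$ is in the fiber of a free vertex, then $\Pr(b\in x\mid\xi)\le4r_b/\epsilon$ by \eqref{E:free}. Therefore
$$
\cE_\xi(Z)\le\Big(\frac4\epsilon+1\Big)\sum_br_bz_b^2
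\le\frac5{\epsilon^2}\sum_pr_pt_p^2\sum_{b\sim p}r_b
\le\frac5{\epsilon^3}\sum_pr_pt_p^2 .
$$
Put $C_3:=5C_2/\epsilon^3$. By Lemma \ref{L:conditional},
$$
\Big(\sum_pr_pt_p^2\Big)^2=\Cov(f,Z\mid\xi)^2\le\Var(f\mid\xi)\cdot C_3\sum_pr_pt_p^2 ,
$$
which is the assertion.
\end{proof}

Next we show that conditioning on the trace increases $\cE$ by at most a constant factor. Estimates of this kind are familiar from the martingale method of Lu and Yau \cite{LY}.

\begin{lem}\label{L:energy}
The function $g:=\Ex(f\mid\xi)$ satisfies $\cE(g)\le C_4\,\cE(f)$.
\end{lem}

\begin{proof}
A \emph{move} is a pair $(x,p)$ with $F_p(x)=1$. It goes from $x$ to $x^p$, and we give it the weight $r_p/|\Omega|$. The reverse move has the same weight. For distinct traces $\xi,\xi'$ let $w(\xi,\xi')$ be the total weight of the moves from trace $\xi$ to trace $\xi'$. If it is positive, let $\bar f(\xi,\xi')$ be the weighted mean of $f(x)$ over these moves. By reversal, $w$ is symmetric and the weighted mean of $f(x^p)$ is $\bar f(\xi',\xi)$. Write
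$$
g(\xi)-g(\xi')=\big(g(\xi)-\bar f(\xi,\xi')\big)+\big(\bar f(\xi,\xi')-\bar f(\xi',\xi)\big)+\big(\bar f(\xi',\xi)-g(\xi')\big).
$$
Square, sum with the weights $\frac12w(\xi,\xi')$, and apply Jensen's inequality to the middle term. The result is
\begin{equation}\label{E:three}
\cE(g)\le3\cE(f)+3\sum_{\xi\ne\xi'}w(\xi,\xi')\big(\bar f(\xi,\xi')-g(\xi)\big)^2 .
\end{equation}

The trace of $x^p$ is determined by $\xi$ and $p$. The moves with given $\xi$ and $p$ have total weight $\Pr(\xi)\,r_p\,\Ex(F_p\mid\xi)$. The mean of $f(x)-g(\xi)$ over them is $\Cov(f,F_p\mid\xi)/\Ex(F_p\mid\xi)$. By Jensen's inequality again, the sum in \eqref{E:three} is at most
$$
\sum_\xi\Pr(\xi)\sum_pr_p\frac{\Cov(f,F_p\mid\xi)^2}{\Ex(F_p\mid\xi)},
$$
where terms with denominator zero are omitted.

In the remaining terms $p$ conflicts with no point of $\xi$. It conflicts with at most $\Delta$ points, of which at most $\delta\Delta\le\epsilon\Delta/4$ are in any fiber. Also $\epsilon\Delta/2\ge4$. Lemma \ref{L:avoid}, applied to the free vertices with $\epsilon/2$ in place of $\epsilon$, gives $\Ex(F_p\mid\xi)\ge e^{-8/\epsilon}$. Lemmas \ref{L:bessel} and \ref{L:conditional} finish the proof, with $C_4:=3+3e^{8/\epsilon}C_2C_3$.
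\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Enlarge the given random set $R$ by the whole fiber of each $v$ that has more than $s_v/2$ points in $R$. By Markov's inequality and \eqref{E:slack}, this happens to a given $v$ with probability at most $4\delta/\epsilon$. The enlarged set, which we still call $R$, is always a cut. It contains each point with probability at most $5\delta/\epsilon$.

Let $A$ be the least constant with $\Var\le A\,\cE$. It is finite by Lemma \ref{L:connected}. Choose $f$ with $\cE(f)=1$ and $\Var f=A$. Define
$$
g_R:=\Ex(f\mid x\cap R),\qquad \bar g:=\Ex_R\,g_R .
$$
A recoloring that replaces $b$ by $p$ changes $g_R$ only if $b$ or $p$ lies in $R$. This has probability at most $10\delta/\epsilon$. By Cauchy's inequality,
$$
\big(\bar g(x^p)-\bar g(x)\big)^2\le\frac{10\delta}\epsilon\,\Ex_R\big(g_R(x^p)-g_R(x)\big)^2 .
$$
So Lemma \ref{L:energy} gives $\cE(\bar g)\le10\delta C_4/\epsilon$. Choose $\delta$ small enough that this is at most $1/4$. Then $\Var\bar g\le A/4$.

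For every $R$ we have $\Var f=\Ex\Var(f\mid x\cap R)+\Cov(f,g_R)$. Averaging over $R$ and using Lemma \ref{L:conditional},
$$
A\le C_2+\Cov(f,\bar g)\le C_2+\sqrt{A\cdot A/4}=C_2+A/2 .
$$
Hence $A\le2C_2$.
\qed

\section{Counting}\label{count}

\subsection{Gains that admit cuts}

Write $\delta_0$ for the constant $\delta$ of Theorem \ref{T:main}. The cuts we need come from F{\o}lner sets, by the familiar device of choosing the element with the least random label.

\begin{prop}\label{P:folner}
Let all gains of $\Phi$ lie in a finite set $S=S\inv$ that contains the identity. Suppose there is a finite, nonempty $F\subseteq\fG$ with
$$
|F|\le\delta_0\Delta\qquad\text{and}\qquad
\Big|\bigcap_{g\in S}gF\Big|\ge(1-\delta_0)\Big|\bigcup_{g\in S}gF\Big| .
$$
Then Theorem \ref{T:main} applies to every $(\Delta,\epsilon)$-ample choice of lists.
\end{prop}

\begin{proof}
If $z\in\bigcap_ggF$, then $Sz\subseteq F$. So the multiplicity is at most $|S|\le|F|\le\delta_0\Delta$.

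Give the elements of $\fG$ independent uniform labels in $[0,1]$; only finitely many labels will matter. Let $\lambda(a)$ be the element of $aF$ with the least label. Call $a$ \emph{stable} if the element of $\bigcup_gagF$ with the least label lies in $\bigcap_gagF$. This has probability at least $1-\delta_0$, and it implies $\lambda(ag)=\lambda(a)$ for all $g\in S$.

Let $R$ consist of the points $(v,(i,a))$ for which $a$ is not stable. Both $i$ and $\lambda(a)$ are constant on each component of $X\setm R$. Since $a\in\lambda(a)F\inv$, the thickness is at most $|F|$.
\end{proof}

\begin{cor}\label{C:groups}
Let $\Phih$ be $(\Delta,\epsilon)$-ample. The coordinate walk has spectral gap at least $1/(Cn)$, with $C$ depending only on $\epsilon$, in each of the following cases.
\begin{enumerate}
\item[(i)] The gains lie in $[-W,W]^d\subset\bbZ^d$, where $W\ge1$ is an integer and $W^d\le\delta\Delta$ for a suitable $\delta=\delta(\epsilon,d)>0$.
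\item[(ii)] The gain group is abelian, the gains take at most $r$ values up to inversion, and $\Delta\ge\Delta_0(\epsilon,r)$.
\item[(iii)] The gains lie in a finite subset $S$ of an amenable group $\fG$, and $\Delta\ge\Delta_0(\epsilon,\fG,S)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) take $F=\{1,\ldots,K\}^d$ with $K:=W\lceil4d/\delta_0\rceil$. The ratio of the intersection to the union is $\big((K-2W)/(K+2W)\big)^d\ge1-\delta_0$. We may take $\delta:=\delta_0\lceil4d/\delta_0\rceil^{-d}$.

In (ii) let $S$ consist of the gains, their inverses, and the identity. Then $|S^j|\le(2j+1)^r$. This growth is slower than exponential, so $|S^{j-1}|\ge(1-\delta_0)|S^{j+1}|$ for some $j$ bounded in terms of $r$ and $\delta_0$. Take $F=S^j$.

In (iii) a suitable $F$ exists by F{\o}lner's criterion.
\end{proof}

\subsection{From sampling to counting}\label{reduction}

This reduction is standard \cite{JVV,Jerrum}. Suppose a Markov chain on $\Omega$ has a symmetric, positive semidefinite transition matrix with spectral gap $\gamma$. From any start, it is within $\sqrt{|\Omega|}\,e^{-\gamma t}$ of uniform in total variation after $t$ steps. We have $\log|\Omega|\le\sum_v\log\ell_v$, and a start can be found greedily.

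Order the vertices $v_1,\ldots,v_n$. Let $N_j$ be the number of proper colorations of the subgraph induced by the first $j$ of them, with $N_0=1$. Then $N_j/N_{j-1}$ is the expected number of colors left available for $v_j$ by a random proper coloration of its predecessors. That number always lies between $s_{v_j}$ and $\ell_{v_j}$. So the ratio can be estimated within relative error $\zeta/(2n)$, with failure probability at most $1/(4n)$, from nearly uniform samples whose number is polynomial in $n$, $1/\zeta$, and $\ell_{v_j}/s_{v_j}$. The product of the estimates approximates $N_n$. All our hypotheses pass to induced subgraphs.

\begin{proof}[Proof of Theorem \ref{T:finite}]
The thickness is at most $K:=|\fG|$. Thus the masses in Section \ref{frames} are positive integers. There are at most $\sum_v\ell_v$ orbits in use, so the number $M$ of $2$-frames is polynomial in the length of the input.

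Choose a $2$-frame $\alpha$ uniformly, and a positive integer $t$ with $\Pr(t\ge j)=1/j$. Flip each $\alpha$-tree of mass at most $t$ independently with probability $1/2$. Given $\alpha$, this multiplies $\chi_S$ on average by $1-1/\mu(T_S)$ when $S\ne\eset$. Hence the transition matrix is $1-L/M$, which is positive semidefinite. Its gap is at least $1/(2M)$ by Theorem \ref{T:exchange}. Since $\ell_v/s_v\le\ell_v$, the reduction applies.
\end{proof}

\subsection{Affinographic hyperplanes and matrix subspaces}

Write $\mathbf x_i$ for the $i$th row of an $n\times d$ matrix. As in \cite{FZ}, an integral \emph{row-affinographic subspace} is given by an equation $\mathbf x_j=\mathbf x_i+\mathbf a$ with $i\ne j$ and $\mathbf a\in\bbZ^d$.

\begin{thm}\label{T:matrix}
For every $\epsilon>0$ and $d\ge1$ there is $\delta>0$ with the following property. Let $B_1,\ldots,B_n$ be the sets of lattice points of integral orthotopes in $\bbR^d$. Take an arrangement of row-affinographic subspaces in which row $i$ occurs $d_i$ times and all entries of all shifts $\mathbf a$ lie in $[-W,W]$, where $W\ge1$ is an integer. Suppose
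$$
d_i\le\Delta,\qquad |B_i|\ge d_i+\epsilon\Delta,\qquad W^d\le\delta\Delta .
$$
Consider the matrices that have every $\mathbf x_i\in B_i$ and lie in none of the subspaces. The walk that tries to replace a random row $\mathbf x_i$ by a random member of $B_i$ has spectral gap at least $\delta/n$. For fixed $\epsilon$ and $d$, the number of these matrices has an approximation scheme, with the orthotopes given in binary.
\end{thm}

\begin{proof}
Use the gain graph of \cite{FZ}. It has a vertex $v_i$ with list $B_i$ for each row, and an edge from $v_i$ to $v_j$ with gain $\mathbf a$ for each subspace. The matrices are its proper colorations. Corollary \ref{C:groups}(i) gives the gap, after $\delta$ is decreased if necessary.

When the other rows are fixed, the step at row $i$ is a convex combination of the identity and the projection $P_{v_i}$. So the transition matrix is positive semidefinite. Performing a step, counting the available colors, and finding a start all take time polynomial in the binary length of the input, since at most $d_i$ colors are ever blocked at $v_i$. By \eqref{E:slack}, $\ell_v/s_v\le2/\epsilon$. Now apply Section \ref{reduction}.
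\end{proof}

Theorem \ref{T:orthotope} is the case $d=1$.

\end{document}
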